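\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{notations*}{Notations}

\title{The Short Pulse equation on the half lines: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karpenko and Shepelsky on the Short Pulse equation on the half-lines. A decaying solution on $x\ge0$ is determined by its initial values, while on $x\le0$ the functions $u(0,t)$ and $u_x(0,t)$ must be given as well. We obtain existence and uniqueness, under weaker hypotheses, from Picard iteration and energy estimates in the arclength variable. The Riemann--Hilbert representations then follow from one lemma on linear differential equations. One assertion of the original statement, the persistence of the weight $x^2$ on the left half-line, is false. We give a counterexample and prove a corrected statement.
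\end{abstract}

\maketitle

\section{Introduction}

Initial boundary value (IBV) problems for integrable equations are commonly treated by the Unified Transform Method \cite{F}. One builds a Riemann--Hilbert (RH) problem from the data and proves that it is solvable. One then extracts from it the equation, the data, and the regularity and decay of the solution. If the equation can be solved directly, most of this work is unnecessary, because the solution itself provides the solution of the RH problem.

We follow this route for the Short Pulse (SP) equation
\begin{equation}\label{SP}
u_{xt}=u+\tfrac16(u^3)_{xx},
\end{equation}
the model of Sch\"afer and Wayne \cite{SW} for very short light pulses. Its Lax pair and its reduction to the sine-Gordon equation are due to Sakovich and Sakovich \cite{SS}. On the whole line, Pelinovsky and Sakovich \cite{PS} used this reduction and conservation laws to study well-posedness, and the RH formalism was developed in \cite{BSZ}. For entropy solutions on a half-line, see \cite{CdR}. The sine-Gordon equation with data on characteristics was studied by spectral methods in \cite{KN,Kr,Sa}, and on both half-lines by Karpenko \cite{K}. For its linearization, Hedenmalm \cite{H} found growth conditions under which the data on one characteristic determine the solution.

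Let $0<T<\infty$ and $\Omega_\pm=\{\pm x\ge0,\ 0\le t\le T\}$. By a \emph{solution} we mean a function $u$, continuous on $\Omega_\pm$ together with $u_x$, that satisfies \eqref{SP} in the sense of distributions. This includes all classical solutions. We consider two problems.
\begin{itemize}
\item \emph{Problem I:} find a solution on $\Omega_+$ with $u(x,0)=u_0(x)$.
\item \emph{Problem II:} find a solution on $\Omega_-$ with $u(x,0)=u_0(x)$, $u(0,t)=v_0(t)$, $u_x(0,t)=v_1(t)$.
\end{itemize}
On either half-line we use the spaces
\[
\tilde W^{1,2}=\{f:\ f',f''\in L^1\},\qquad
\tilde H^{2,2}=\{f:\ (1+x^2)f',\ (1+x^2)f''\in L^2\}\subset \tilde W^{1,2},
\]
and $H^{n,2}=\{f:\ (1+x^2)f^{(j)}\in L^2,\ 0\le j\le n\}$.

Karpenko and Shepelsky \cite{KS} state that in each problem a solution with values in $\tilde W^{1,2}$ is unique and is represented by an RH problem built from the data \cite[Propositions 3.3 and 4.2]{KS}. They also state that a solution with values in $\tilde H^{2,2}$ exists for $u_0\in H^{3,2}$ and compatible $v_0,v_1\in H^2$, provided that a certain function $\hat\alpha^2-\hat\beta^2$, read off from the RH problem, has a positive lower bound \cite[Propositions 8.1 and 9.1]{KS}. We prove the following, where $Q$ is a solution of the sine-Gordon equation constructed from the data.
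\begin{enumerate}[(A)]
\item Problem I has at most one solution with $u_x(\cdot,T)\in L^2$. If $u_0\in\tilde H^{2,2}$ vanishes at infinity, this solution exists if and only if $\cos Q>0$, and it stays in $\tilde H^{2,2}$.
\item Problem II has at most one solution, whatever its behavior at infinity. For compatible data it exists if and only if $\cos Q>0$.
\item The RH problems of \cite{KS} are uniquely solvable and represent these solutions, and $\hat\alpha^2-\hat\beta^2=\cos Q$.
\end{enumerate}
The remaining assertion, that the solution of Problem II stays in $\tilde H^{2,2}$, is false (Example \ref{ex}). We prove instead that $|x|^\gamma u_x\in L^2$ for $0\le\gamma<3/4$, and we determine when the solution stays in $\tilde W^{1,2}$.

No result of \cite{KS} is used. We need neither a vanishing lemma nor singular integral equations, inverse spectral maps, or estimates of reflection coefficients. The change of variables comes from \cite{SS}. The conservation laws and the Bessel kernel appear in \cite{PS}, which is the closest work in method, and Lemma \ref{picard} is the classical method of successive approximations. The RH problems are those of \cite{KS}, written in the dressing form of \cite{ZS,Kr}. The main new steps are Lemmas \ref{unique} and \ref{exist}.

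Section \ref{s2} contains the change of variables and the Picard iteration. Uniqueness is proved in Sections \ref{s3} and \ref{s4}, and existence in Sections \ref{s5} and \ref{s6}. The Lax pair enters only in Section \ref{s7}, where we prove (C).

\begin{notations*}
We put $w=u_x$, $q=\sqrt{1+w^2}$ and $\Pi=[0,\infty)\times[0,T]$. The Pauli matrices are $\sigma_j$, the standard basis of $\mathbb C^2$ is $e_1,e_2$, and $\mathbb C^\pm=\{\pm\operatorname{Im}k>0\}$. The letter $C$ denotes constants that may change from line to line.
\end{notations*}

\section{The SP equation in $y,t$ variables}\label{s2}

\subsection{The change of variables}
We write the sine-Gordon equation as the system
\begin{equation}\label{sG}
Q_t=U,\qquad U_y=\sin Q .
\end{equation}
A solution on a region is a continuous pair that satisfies the first equation on vertical segments and the second on horizontal ones. Besides $\Pi$ and rectangles, we use the regions
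\[
G_\pm=\{(y,t):\ 0\le t\le T,\ \pm(y-\eta(t))\ge0\},
\]
where $\eta$ is continuous and nondecreasing, and $\eta(0)=0$. Since $(1-\cos Q)_t=\frac12(U^2)_y$, on every rectangle in the region we have
\begin{equation}\label{energy}
\Big[\int_a^b(1-\cos Q)\,dy\Big]_{t=t_1}^{t=t_2}
=\frac12\Big[\int_{t_1}^{t_2}U^2\,dt\Big]_{y=a}^{y=b}.
\end{equation}
For the same reason there is a $C^1$ function $X$ with
\[
X_y=\cos Q,\qquad X_t=-\tfrac12U^2,\qquad X(0,0)=0 .
\]

\begin{lemma}\label{hodo}
\textup{(a)} Let $u$ be a solution on $\Omega_\pm$, and put
\begin{equation}\label{y}
\eta(t)=\frac12\int_0^t(u^2q)(0,s)\,ds,\qquad y=\eta(t)+\int_0^xq(x',t)\,dx'.
\end{equation}
Then $q_t=\frac12(u^2q)_x$, and $(x,t)\mapsto(y,t)$ is a $C^1$ diffeomorphism onto $G_\pm$. The pair $(Q,U)=(\arctan w,u)$ solves \eqref{sG}, and $x=X(y,t)$.

\textup{(b)} Let $(Q,U)$ solve \eqref{sG} on $G_\pm$. Suppose that $\cos Q>0$, that $X(\eta(t),t)=0$, and that $X\to\pm\infty$ as $y\to\pm\infty$. Then $u(X(y,t),t)=U(y,t)$ defines a solution on $\Omega_\pm$, with $u_x=\tan Q$.
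\end{lemma}

\begin{proof}
Let $x=X(\xi,t)$ be any local $C^1$ change of variable with $X_\xi>0$ and $X_t=-u^2/2$. For $\varphi\in C^1_c$ and $\hat\varphi(\xi,t)=\varphi(X,t)$,
\[
\iint\big(w\varphi_t-\tfrac12u^2w\varphi_x+u\varphi\big)\,dx\,dt
=\iint(w\hat\varphi_t+u\hat\varphi)X_\xi\,d\xi\,dt .
\]
Hence \eqref{SP} is equivalent to
\begin{equation}\label{lagr}
(wX_\xi)_t=uX_\xi .
\end{equation}
In (b), the map $(y,t)\mapsto(X,t)$ is a diffeomorphism onto $\Omega_\pm$, and $w=U_y/X_y=\tan Q$. So \eqref{lagr} reads $(\sin Q)_t=U\cos Q$, which holds.

For (a), near an interior point $(x_0,t_0)$ let $X(\xi,t)$ be the flow of $X_t=-\frac12u^2(X,t)$, labelled so that $X_\xi=1/q$ at $t=t_0$. The flow is $C^1$ because $u^2$ is $C^1$ in $x$, and $(X_\xi)_t=-u\,wX_\xi$. With \eqref{lagr}, this says that the vector $(X_\xi,wX_\xi)$ rotates with angular velocity $u$. It has unit length at $t_0$, so it equals $(\cos Q,\sin Q)$. Thus $Q_t=u$, $u_\xi=\sin Q$, and $d\xi=q\,dx+\frac12u^2q\,dt$. In particular this form is closed, its primitive is \eqref{y}, and $\xi-y$ is constant. The identities extend to the boundary by continuity.
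\end{proof}

We call $(Q,U)$ the \emph{image} of $u$. Its initial value $Q_0=Q(\cdot,0)$ depends only on $u_0$:
\begin{equation}\label{Q0}
Q_0\Big(\int_0^x\sqrt{1+u_0'^2}\,dx'\Big)=\arctan u_0'(x).
\end{equation}

\subsection{Solving to the left of a curve}

\begin{lemma}\label{picard}
Let $\eta$ be continuous and nondecreasing on $[0,T]$, and let $-\infty\le y_*\le\eta(0)$. Let $F(y)$ and $v(t)$ be continuous. Then \eqref{sG} has exactly one solution on $\{y_*\le y\le\eta(t),\ 0\le t\le T\}$ with
\[
Q(y,0)=F(y),\qquad U(\eta(t),t)=v(t),\qquad Q(\eta(t),t)=F(\eta(t))+\int_0^tv\,ds .
\]
The function $Q-F$ is Lipschitz in $y$ and, with $\tau(y)=\min\{t:\eta(t)\ge y\}$,
\begin{equation}\label{Qy}
(Q-F)_y=\int_{\tau(y)}^t\sin Q(y,s)\,ds\quad\text{for a.e. }y.
\end{equation}
\end{lemma}

\begin{proof}
Integrate the second equation from $y=\eta(t)$ and the first from $t=\tau(y)$. The problem is then equivalent to $U=v-\int_y^{\eta(t)}\sin Q\,dz$ together with
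\[
Q(y,t)=F(y)+\int_0^tv\,ds-\iint_{\{0\le s\le t,\ y\le z\le\eta(s)\}}\sin Q(z,s)\,dz\,ds .
\]
For each $L>0$, the right-hand side acts on continuous functions on the part $y\ge\eta(T)-L$ of the region. It is a contraction with constant $\frac12$ in the norm $\sup e^{-2Lt}|Q|$. This gives existence and uniqueness, and Fubini's theorem gives \eqref{Qy}.
\end{proof}

If $\eta\equiv a$, the third condition follows from the other two. This case is the \emph{Goursat problem} with data $Q(\cdot,0)$ and $U(a,\cdot)$.

\begin{remark}\label{extend}
Every solution on $G_+$ extends to $\Pi$. Indeed, solve the Goursat problem on $[0,a]\times[0,T]$ with $a=\eta(T)$. By uniqueness, the result agrees with the given solution on each rectangle $[y,a]\times[0,t]\subset G_+$, and these rectangles cover $G_+\cap\{y\le a\}$.
\end{remark}

\section{The uniqueness proof for Problem I}\label{s3}

The next lemma shows that finite energy at infinity takes the place of boundary data.

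\begin{lemma}\label{unique}
Let $(Q,U)$ and $(\tilde Q,\tilde U)$ solve \eqref{sG} on $\Pi$, with $Q(\cdot,0)=\tilde Q(\cdot,0)$. Suppose that $Q(\cdot,T),\tilde Q(\cdot,T)\in L^2$ and that $|Q|,|\tilde Q|\le\pi/2$ for $y\ge a$. Then the two solutions coincide.
\end{lemma}

\begin{proof}
Apply \eqref{energy} on $[a,b]\times[s,T]$:
\[
\int_a^b(1-\cos Q(y,s))\,dy+\frac12\int_s^TU(b,t)^2dt
=\int_a^b(1-\cos Q(y,T))\,dy+\frac12\int_s^TU(a,t)^2dt\le C .
\]
Let $\|\cdot\|$ be the norm of $L^2(0,T)$ at fixed $y\ge a$. Since $1-\cos Q$ is comparable to $Q^2$, we obtain $\int_a^\infty\|Q\|^2dy<\infty$ and $\|U\|\le C$. Therefore
\[
\max_tQ^2\le T^{-1}\|Q\|^2+2\|Q\|\,\|U\|\le C\|Q\| .
\]
The same holds for $\tilde Q$, so $g(y)=\max_t(Q^2+\tilde Q^2)$ belongs to $L^2(a,\infty)$.

Put $D=Q-\tilde Q$ and $Z=D_y=\int_0^t(\sin Q-\sin\tilde Q)\,ds$. Then $Z(y,0)=0$ and $Z_t=D+f$, where $|f|\le g|D|$ by the mean value theorem. The function $\mathcal I(y)=\int_0^Te^{-t}D^2dt$ satisfies
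\begin{align*}
\mathcal I'&=2\int_0^Te^{-t}(Z_t-f)Z\,dt
=e^{-T}Z(y,T)^2+\int_0^Te^{-t}(Z^2-2fZ)\,dt\\
&\ge-\int_0^Te^{-t}f^2dt\ge-g^2\mathcal I .
\end{align*}
Hence $\mathcal I(y)\le \mathcal I(b)\exp\int_a^\infty g^2$ for $a\le y\le b$. As $\mathcal I$ is integrable, $\liminf_{b\to\infty}\mathcal I(b)=0$. So the solutions agree for $y\ge a$. They agree for $y\le a$ by uniqueness for the Goursat problem.
\end{proof}

\begin{proposition}\label{UI}
Problem I has at most one solution with $u_x(\cdot,T)\in L^2$. In particular, it has at most one solution with values in $\tilde W^{1,2}$.
\end{proposition}

\begin{proof}
Extend the image of such a solution to $\Pi$. We have $|Q|<\pi/2$ on $G_+$, and at $t=T$
\[
\int_{\eta(T)}^\infty(1-\cos Q)\,dy=\int_0^\infty(q-1)\,dx<\infty .
\]
By \eqref{Q0} and Lemma \ref{unique}, $u_0$ determines $(Q,U)$. It therefore determines $X$, then $\eta(t)$ as the largest zero of $X(\cdot,t)$, and finally $u$. For the last statement, note that $u_x,u_{xx}\in L^1$ implies $u_x\in L^1\cap L^\infty$.
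\end{proof}

\section{The uniqueness proof for Problem II}\label{s4}

Let $u_0\in C^1(-\infty,0]$ and $v_0,v_1\in C[0,T]$. We call the data \emph{compatible} if $u_0(0)=v_0(0)$, $u_0'(0)=v_1(0)$, and $v_1$ is constant on every interval on which $v_0$ vanishes. For such data put
\begin{equation}\label{F}
\begin{gathered}
\eta(t)=\frac12\int_0^tv_0^2\sqrt{1+v_1^2}\,ds,\\
F(y)=Q_0(y)\quad(y\le0),\qquad F(\eta(t))=\arctan v_1(t)-\int_0^tv_0\,ds .
\end{gathered}
\end{equation}
The last expression is constant on each interval where $\eta$ is constant, and it equals $Q_0(0)$ at $t=0$. So $F$ is well defined and continuous. For Problem II, $(Q,U)$ will denote the solution on $G_-$ given by Lemma \ref{picard} with this $F$ and with $v=v_0$. On the curve $y=\eta(t)$ it satisfies $Q=\arctan v_1$ and $U=v_0$.

\begin{proposition}\label{UII}
Problem II has at most one solution. If it has one, then the data are compatible and the image of the solution is $(Q,U)$.
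\end{proposition}

\begin{proof}
The image of a solution is defined on $G_-$ with $\eta$ as in \eqref{F}. If $v_0=0$ on an interval, the boundary of $G_-$ is vertical there, and $Q_t=U=0$ shows that $v_1$ is constant. The conditions at the corner hold by continuity. The image satisfies the three conditions of Lemma \ref{picard}, so it is determined by the data, and it determines $u$.
\end{proof}

\section{The existence proof for Problem I}\label{s5}

Let $u_0\in\tilde H^{2,2}$ vanish at infinity. In \eqref{Q0} the functions $u_0'$ and $y-x$ are bounded, so $(1+y)^2Q_0$ and $(1+y)^2Q_0'$ belong to $L^2$. Put $C_0=\|(1+y)^2Q_0\|_{L^2}$.

\begin{lemma}\label{exist}
The system \eqref{sG} has a solution on $\Pi$ with $Q(\cdot,0)=Q_0$ and
\begin{equation}\label{bounds}
\|(1+y)^2\sin Q(\cdot,t)\|_{L^2}\le C_0,\qquad
U=-\int_y^\infty\sin Q\,dz,\qquad |U|\le C_0(1+y)^{-3/2}.
\end{equation}
\end{lemma}

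\begin{proof}
Let $(Q^n,U^n)$ solve the Goursat problem on $[0,n]\times[0,T]$ with $Q^n(\cdot,0)=Q_0$ and $U^n(n,\cdot)=0$. By \eqref{energy}, the integral $\int_y^n(1-\cos Q^n)\,dz$ is nonincreasing in $t$. Since $\sin^2\theta\le2(1-\cos\theta)\le\theta^2$,
\[
\int_y^n\sin^2Q^n(z,t)\,dz\le\int_y^\infty Q_0^2\,dz .
\]
Integrate this against $4(1+y)^3dy$ and add the same inequality with $y=0$. This gives $\int_0^n(1+z)^4\sin^2Q^n\,dz\le C_0^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
|U^n|\le\int_y^n|\sin Q^n|\,dz\le C_0(1+y)^{-3/2}.
\end{equation}
So the functions $Q^n-Q_0=-\int_0^t\int_y^n\sin Q^n\,dz\,ds$ vanish at $t=0$ and are Lipschitz, with constant $C_0$ in $t$ and $T$ in $y$. A subsequence converges locally uniformly. The tails in \eqref{tail} are uniformly small, so the limit satisfies $Q=Q_0+\int_0^tU\,ds$, where $U=-\int_y^\infty\sin Q\,dz$ is continuous. The bounds pass to the limit by Fatou's lemma.
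\end{proof}

It follows that $|Q-Q_0|\le C_0t(1+y)^{-3/2}$, so $Q\to0$ as $y\to\infty$, uniformly in $t$. Also, $X-y$ is bounded and $X(0,t)\le0$. Let $\eta(t)$ be the largest zero of $X(\cdot,t)$. It is nondecreasing because $X_t\le0$, and $\eta(0)=0$.

\begin{proposition}\label{EI}
Problem I has a solution with $u_x(\cdot,T)\in L^2$ if and only if $\cos Q(y,t)>0$ for $y\ge\eta(t)$, $0\le t\le T$. This condition holds when $T$ is small. The solution is $C^1$, is bounded in $\tilde H^{2,2}$ uniformly in $t$, and satisfies
\begin{equation}\label{mass}
|u|\le C(1+x)^{-3/2},\qquad u_t-\tfrac12u^2u_x=-\int_x^\infty u\,dx' .
\end{equation}
If $u_0\in C^2$, for instance if $u_0\in H^{3,2}$, then also $u_x\in C^1$ and the solution is classical.
\end{proposition}

\begin{proof}
The image of any such solution is $(Q,U)$ by Lemma \ref{unique}, so the condition is necessary. It holds for small $T$ because $\sup|Q_0|<\pi/2$ and $|Q-Q_0|\le C_0t$.

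Assume the condition. Since $Q\to0$ uniformly, for each $t_0$ there is $\delta>0$ such that $X_y>0$ at all points of $\Pi$ with $y\ge\eta(t_0)-\delta$ and $|t-t_0|\le\delta$. Hence $\eta$ is continuous, and $\cos Q\ge c>0$ on $G_+$. Lemma \ref{hodo}(b) gives a solution $u$. At $t=0$ it has derivative $u_0'$ and vanishes at infinity, so $u(\cdot,0)=u_0$. We have
\begin{equation}\label{deriv}
u_x=\tan Q,\qquad u_{xx}=\frac{Q_y}{\cos^3Q},\qquad Q_y=Q_0'+\int_0^t\sin Q\,ds .
\end{equation}
Since $X-y$ is bounded, \eqref{bounds} yields the bound in $\tilde H^{2,2}$ and the first part of \eqref{mass}. It also allows differentiation under the integral sign: $U_t=-\int_y^\infty U\cos Q\,dz$. Thus $U\in C^1$, and the chain rule gives the second part of \eqref{mass}. If $u_0\in C^2$, then $Q\in C^1$ by \eqref{deriv}.
\end{proof}

\section{The existence proof for Problem II}\label{s6}

\subsection{Solvability}

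\begin{proposition}\label{EII}
For compatible data, Problem II has a solution if and only if $\cos Q>0$ on $G_-$. If $u_0'\in H^1(-\infty,0)$, then $\cos Q\ge c>0$ on $G_-$ after $T$ is decreased if necessary.
\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{UII}. Conversely, \eqref{F} gives
\[
\frac{d}{dt}X(\eta(t),t)=\eta'\cos Q-\tfrac12v_0^2=0,
\]
and $X(y,t)\le X(y,0)\to-\infty$ as $y\to-\infty$. Lemma \ref{hodo}(b) gives a solution with $u(0,t)=v_0$, $u_x(0,t)=v_1$ and $u_x(x,0)=u_0'$. Since $v_0(0)=u_0(0)$, we get $u(\cdot,0)=u_0$.

If $u_0'\in H^1$, then $\sup|Q_0|<\pi/2$ and $1-\cos Q_0\in L^1$. By \eqref{energy} on $[y,0]\times[0,T]$, the integral $\int_0^TU(y,t)^2dt$ is bounded for $y\le0$. Hence $|Q-Q_0|\le C\sqrt t$ for $y\le0$. The remaining part $0\le y\le\eta(t)$ shrinks to the origin as $t\to0$.
\end{proof}

\begin{remark}
If $u_0(0)\ne0$, then for small $T$ compatibility restricts only $v_0(0)$ and $v_1(0)$. So the two boundary functions can be chosen independently, and neither can be omitted.

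Suppose that $u_0\in C^2$, that $v_0,v_1\in C^1$, and that $v_0$ has no zeros. If \eqref{SP} holds at the corner, that is, $v_1'=v_0(1+v_1^2)+\frac12v_0^2u_0''(0)$ at $t=0$, then $F\in C^1$ and $\tau$ is continuous. By \eqref{Qy}, $u_x$ is then $C^1$. Without the corner relation no classical solution exists, which is why we use the wider notion.
\end{remark}

\subsection{Decay}
In this subsection the data are compatible, $u_0\in H^{2,2}$, $v_0\in H^2(0,T)$, $v_1\in H^1(0,T)$, and $\cos Q\ge c>0$ on $G_-$. Put
\[
r_0=v_0'-\tfrac12v_0^2v_1\in H^1(0,T),\qquad r_*=r_0(0)-\int_{-\infty}^0u_0\,dx,\qquad \omega=1+|x| .
\]

\begin{proposition}\label{decay}
Let $0\le\gamma<3/4$. The solution of Problem II is $C^1$, and $u$ and $\omega^\gamma u_x$ are bounded in $L^2$ uniformly in $t$. We have $u(\cdot,t)\in\tilde W^{1,2}$ for all $t$ if and only if
\begin{equation}\label{ae}
v_1'=0\quad\text{almost everywhere on }\{v_0=0\}.
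\end{equation}
If $v_1'=hv_0$ with $h\in L^2(0,T)$, then also $\omega^\gamma u_{xx}(\cdot,t)\in L^2$.
\end{proposition}

\begin{proof}
We may assume $\gamma>1/2$. Integrating \eqref{SP} in $x$ gives $u_t=\frac12u^2u_x+r$, where $r=r_0+\int_0^xu\,dx'$. So $u\in C^1$. With the Bessel function $J_0$, put
\[
R=r_*J_0\big(2\sqrt{|x|t}\big)=r_*\sum_{n\ge0}\frac{(xt)^n}{n!^2},\qquad \rho=r-R .
\]
Then $R_t=\int_0^xR\,dx'$ and $R^2\le C(|x|t)^{-1/2}$. Hence
\[
\rho_t=p+\tfrac16u^3,\qquad p=r_0'-\tfrac16v_0^3+\int_0^x\rho\,dx',\qquad
\rho(x,0)=\int_{-\infty}^xu_0\,dx'\in L^2 .
\]
We now have three balance laws:
\[
(q-1)_t=(\tfrac12u^2q)_x,\qquad (u^2)_t=(r^2+\tfrac14u^4)_x,\qquad (\rho^2)_t=(p^2)_x+\tfrac13\rho u^3 .
\]
Each has the form $E_t=f_x+S$ with $E,f\ge0$ and $f(0,\cdot)\in L^1(0,T)$. The flux through $x=-L$ has the favorable sign, so for $\beta\ge0$
\[
\Big[\int_{-L}^0\omega^\beta E\,dx\Big]_0^t\le\int_0^tf(0,s)\,ds+\int_0^t\!\!\int_{-L}^0\big(\beta\omega^{\beta-1}f+\omega^\beta S\big)\,dx\,ds .
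\]
The bounds below are uniform in $L$ and $t$. Since $q\le1/c$, the function $q-1$ is comparable to $u_x^2$. With $\beta=0$, the first two laws bound $u$ in $H^1$, hence in $L^\infty$. The third law and Gronwall's inequality then bound $\rho$ in $L^2$. Because $r^2\le2\rho^2+C(|x|t)^{-1/2}$ and $\gamma<3/4$, the function $\omega^{2\gamma-2}r^2$ is integrable over $\Omega_-$. So the second law with $\beta=2\gamma-1$ bounds $\int\omega^{2\gamma-1}u^2dx$. The first law with $\beta=2\gamma$ now bounds $\int\omega^{2\gamma}u_x^2\,dx$.

It remains to treat $u_{xx}=Q_y/\cos^3Q$. The weights $1+|y|$ and $\omega$ are comparable. By what we have proved, the right-hand side of \eqref{Qy} lies in $L^2((1+|y|)^{2\gamma}dy)\subset L^1$. So does $F'=Q_0'$ on $y<0$. Only the regularity of $F$ on $[0,\eta(T)]$ is therefore in question. For $\Theta=F\circ\eta$ we have $\Theta'=v_1'/(1+v_1^2)-v_0$, and $\eta'$ is comparable to $v_0^2$. By the substitution $y=\eta(t)$, the function $F$ is absolutely continuous if and only if $\Theta'=0$ a.e.\ on $\{\eta'=0\}$, which is \eqref{ae}. In that case $\int_0^{\eta(T)}F'^2dy=\int_{\{\eta'>0\}}\Theta'^2/\eta'\,dt$, which is finite if $v_1'=hv_0$ with $h\in L^2$.
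\end{proof}

Condition \eqref{ae} follows from compatibility whenever the boundary of the zero set of $v_0$ has measure zero. The weight $x^2$, in contrast, imposes a constraint on the data.

\begin{proposition}\label{obstruction}
If $u(\cdot,t_0)\in\tilde H^{2,2}$ for some $t_0\in(0,T]$, then $r_*=0$.
\end{proposition}

\begin{proof}
The function $u(-x,t_0-t)$ solves Problem I on $[0,t_0]$. Its initial value lies in $\tilde H^{2,2}$ and, being in $H^1$, vanishes at infinity. Its $x$-derivative at time $t_0$ lies in $L^2$. So Proposition \ref{EI} applies, and the identity in \eqref{mass} at $x=0$, $t=t_0$ reads $r_*=0$.
\end{proof}

\begin{example}\label{ex}
Let $u_0=0$, $v_0=t$ and $v_1=\tan(t^2/2)$. These data are smooth and compatible, and $F=0$. For small $T$ we have $\cos Q\ge c>0$ by Proposition \ref{EII}. But $r_*=1$, so the unique solution belongs to $\tilde H^{2,2}$ for no $t>0$.
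\end{example}

\section{The Riemann--Hilbert representation}\label{s7}

Let $(Q,U)$ solve \eqref{sG} on $G$, where $G=\Pi$ in Problem I and $G=G_-$ in Problem II. We make no assumption on the sign of $\cos Q$. We assume, respectively:
\begin{enumerate}[(I)]
\item $Q(\cdot,t),Q_y(\cdot,t)\in L^1(0,\infty)$ for each $t$;
\item $Q_0,Q_0'\in L^1(-\infty,0)$, and $F$ is absolutely continuous.
\end{enumerate}
By \eqref{Qy} and Remark \ref{extend}, this holds for the image of any solution with values in $\tilde W^{1,2}$. It also holds for the solution of Lemma \ref{exist}, and in Problem II when $u_0\in H^{2,2}$, $v_1\in H^1$ and \eqref{ae} holds.

\subsection{The Riemann--Hilbert problem}
Put $J=i\sigma_2$, $P=e^{QJ/2}$ and $\vartheta=ky-t/(4k)$. The Lax pair has two equivalent forms, related by $\Psi=P\Phi$:
\begin{align}
\Psi_y&=(-ik\sigma_3+\tfrac12Q_yJ)\Psi,& \Psi_t&=\tfrac{i}{4k}P\sigma_3P^{-1}\Psi,\label{Lax1}\\
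\Phi_y&=-ikP^{-1}\sigma_3P\,\Phi,& \Phi_t&=(\tfrac{i}{4k}\sigma_3-\tfrac12UJ)\Phi.\label{Lax2}
\end{align}
The coefficients in \eqref{Lax2} and their cross derivatives are continuous, and the compatibility condition holds by \eqref{sG}. Let $\Psi$ be the solution on $G$ with $\Psi(0,0,k)=I$. It is holomorphic in $k\ne0$, has determinant $1$, and satisfies $\Psi(k)=\sigma_2\overline{\Psi(\bar k)}\sigma_2$.

Let $\mathsf c$ be the corner $(0,0)$ in Problem I, and $(\eta(T),T)$ in Problem II. Fix $\epsilon>0$, and put $K=I$ for $|k|>\epsilon$ and $K=P(\mathsf c)$ for $|k|<\epsilon$. For $\operatorname{Im}k\ge0$, $k\ne0$, define vectors $\phi(k)$ and $\chi(k)$ by
\begin{align*}
\text{(I)}\quad&\lim_{y\to+\infty}\Psi(y,0,k)\phi\,e^{-iky}=e_2,&&\chi=Ke_1,\\
\text{(II)}\quad&\lim_{y\to-\infty}\Psi(y,0,k)\phi\,e^{iky}=e_1,&&\Psi\chi\,e^{-i\vartheta}=Ke_2\ \text{ at }\mathsf c .
\end{align*}
Here $\phi$ is the value at the origin of the usual Jost solution. As $Q_0'\in L^1$, its Neumann series shows that it exists, is holomorphic in $\mathbb C^+$, and is continuous up to $\mathbb R$; see \cite{AKNS}. In $\mathbb C^+$ put
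\[
\text{(I)}\quad N=(\chi/\Delta,\ \phi),\ \ \Delta=\det(\chi,\phi);\qquad
\text{(II)}\quad N=(\phi,\ \chi/\Delta),\ \ \Delta=\det(\phi,\chi).
\]
In $\mathbb C^-$ put $N(k)=\sigma_2\overline{N(\bar k)}\sigma_2$. We shall see that $\Delta$ has no zeros near $0$ or $\infty$.

In Problem I, $N$ depends only on $u_0$. In Problem II it depends only on $u_0,v_0,v_1$, because $\Psi(\mathsf c,k)$ is found by integrating \eqref{Lax2} along the curve $y=\eta(t)$.

\medskip
\noindent\textbf{The Riemann--Hilbert problem.} Given $(y,t)\in G$, find a matrix $M(k)$, meromorphic off $\Sigma=\mathbb R\cup\{|k|=\epsilon\}$, such that
\begin{enumerate}[(i)]
\item $Me^{-i\vartheta\sigma_3}N^{-1}$ extends holomorphically to $\mathbb C\setminus\{0\}$;
\item $M$ is bounded near $k=0$, and $M\to I$ as $k\to\infty$.
\end{enumerate}

\begin{remark}
These are the master RH problems of \cite{KS}. The matrices (3.3) and (4.1) there, multiplied by $e^{-i\vartheta\sigma_3}$, are solutions of \eqref{Lax1} with determinant $1$. In $\mathbb C^+$, one column is the Jost solution and the other is proportional to $Ke_1$ or $Ke_2$ at $\mathsf c$. So their value at the origin is $N$. For example, for $k\in\mathbb C^+$ and $|k|>\epsilon$, in the notation of \cite{KS},
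\[
\text{(I)}\quad N=\begin{pmatrix}1/a&b\\0&a\end{pmatrix},\qquad
\text{(II)}\quad N=\begin{pmatrix}a^*&B/d^*\\-b^*&A/d^*\end{pmatrix}.
\]
On $\Sigma$, condition (i) is the jump relation $M_-=M_+e^{-i\vartheta\sigma_3}N_+^{-1}N_-e^{i\vartheta\sigma_3}$. At a simple zero of $\Delta$ it is the residue condition. In the form (i), multiple zeros and zeros on $\Sigma$ need no separate treatment.
\end{remark}

\subsection{Its solution}
For a vector $c(k)$, $\operatorname{Im}k\ge0$, put $m=\Psi c\,e^{i\vartheta}$ and $\mu=P^{-1}m$. Call a point of $G$ \emph{good} for $m$ if, at this point, $m\to e_1$ as $k\to\infty$ and $\mu\to e_1$ as $k\to0$.

\begin{lemma}\label{transport}
\begin{enumerate}[\upshape(a)]
\item A point reached from a good point by moving right or up within $G$ is good.
\item If $Q(\cdot,t),Q_y(\cdot,t)\in L^1(-\infty,y)$, and $m(z,t,k)\to e_1$ as $z\to-\infty$ for each $k$, then $(y,t)$ is good.
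\item If $(y,t_0)$ is good and $t>t_0$, then $\mu_2(y,t,i\delta)=\delta\,U(y,t)+o(\delta)$ as $\delta\downarrow0$.
\end{enumerate}
The same holds for $\Psi c\,e^{-i\vartheta}$, with all directions reversed and the indices $1,2$ interchanged.
\end{lemma}

\begin{proof}
Put $\lambda=k$ on horizontal segments and $\lambda=-1/(4k)$ on vertical ones, so that $\operatorname{Im}\lambda\ge0$. By \eqref{Lax1} and \eqref{Lax2}, each of $m$ and $\mu$ solves $\psi'=(i\lambda(I-\sigma_3)+W)\psi$, with $W$ as follows:
\[
\begin{array}{l|cc}
&m\ \ (k\to\infty)&\mu\ \ (k\to0)\\\hline
\text{horizontal}&\frac12Q_yJ&i\lambda(\sigma_3-P^{-1}\sigma_3P)\\[2pt]
\text{vertical}&i\lambda(\sigma_3-P\sigma_3P^{-1})&-\frac12UJ
\end{array}
\]
In two cases $\lambda\to0$ and $|W|\le|\lambda||Q|$. In the other two, $\lambda\to\infty$ and $W=gJ$ with a fixed real $g\in L^1$. Since $J$ is skew-symmetric, the latter cases show that $|m|=|\mu|$ is nonincreasing to the right and upward, for every $c$. Errors in the initial value therefore do not grow. So we may assume $\psi=e_1$ at the initial point $s_0$, which in (b) is $-\infty$, where $P\to I$. Then $|\psi|\le1$ and
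\[
\psi(s)=e_1+\int_{s_0}^s\operatorname{diag}\big(1,e^{2i\lambda(s-s')}\big)\,W(s')\psi(s')\,ds' .
\]
If $\lambda\to0$, then $|\psi-e_1|\le\|W\|_{L^1}\to0$. If $\lambda\to\infty$, put
\[
\kappa(\lambda)=\sup_{s_1\le s}\Big|\int_{s_1}^se^{2i\lambda(s-s')}g(s')\,ds'\Big| .
\]
Approximation of $g$ by step functions shows that $\kappa\to0$. Substituting $\psi_1=1+\int g\psi_2$ into the equation for $\psi_2$ and using Fubini's theorem, we get
\[
|\psi_2|\le(1+\|g\|_{L^1})\kappa,\qquad |\psi_1-1|\le\|g\|_{L^1}\sup|\psi_2| .
\]
So $\psi\to e_1$ uniformly on the segment, which proves (a) and (b).

For $k=i\delta$ we have $\partial_t\mu_2=-\mu_2/(2\delta)+\frac12U\mu_1$, and hence
\[
\mu_2(t)=e^{-(t-t_0)/2\delta}\mu_2(t_0)+\frac12\int_{t_0}^te^{-(t-s)/2\delta}U\mu_1\,ds .
\]
Since $\mu_1\to1$ uniformly and $U$ is continuous, (c) follows. For the last statement, replace $Q$, $U$, $\Psi$ by $Q(-y,-t)$, $-U(-y,-t)$, $J\Psi(-y,-t)$. This preserves \eqref{sG} and \eqref{Lax1}.
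\end{proof}

\begin{proposition}\label{RH}
For every $(y,t)\in G$ the RH problem has exactly one solution, $M=\Psi Ne^{i\vartheta\sigma_3}$. It satisfies
\begin{equation}\label{recover}
\lim_{k\to0}M=P=\begin{pmatrix}\cos\frac Q2&\sin\frac Q2\\[2pt]-\sin\frac Q2&\cos\frac Q2\end{pmatrix},\qquad
U=\lim_{\delta\downarrow0}\delta^{-1}\big[P^{-1}M(i\delta)\big]_{jl}.
\end{equation}
In the second formula, $jl=21$ and $t>0$ in Problem I, while $jl=12$ and $t<T$ in Problem II.
\end{proposition}

\begin{proof}
Condition (i) is evident, and by symmetry it suffices to study the limits in $\mathbb C^+$. Let $m^{(1)},m^{(2)}$ be the columns of $M$ without the factor $1/\Delta$. We claim that every point of $G$ is good for both.

In Problem I, the origin is good for $m^{(1)}$ by the choice of $K$, and every point is reached from it by moving right and then up. The second column tends to $e_2$ as $y\to\infty$ when $t=0$, and it solves
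\[
\partial_tm^{(2)}=\tfrac{i}{4k}(I+P\sigma_3P^{-1})\,m^{(2)} .
\]
As $y\to\infty$, the coefficient converges boundedly, for each $t$, to $\frac i{4k}(I+\sigma_3)$, which annihilates $e_2$. By Gronwall's inequality, $m^{(2)}\to e_2$ as $y\to\infty$ for every $t$. Now Lemma \ref{transport}(b) applies.

In Problem II, the point $(\min(y,0),0)$ is good for $m^{(1)}$ by Lemma \ref{transport}(b), and $(y,t)$ is reached from it by moving up and then right. The corner $\mathsf c$ is good for $m^{(2)}$, and $(y,t)$ is reached from it by moving left and then down. This proves the claim.

It follows that $\Delta=\det(m^{(1)},m^{(2)})\to1$ at both $0$ and $\infty$. So $M\to I$ at $\infty$ and $M\to P$ at $0$. Lemma \ref{transport}(c), applied to the column that starts at $\mathsf c$, gives the formula for $U$.

If $M'$ is another solution, then $M'M^{-1}$ is holomorphic for $k\ne0$ by (i). As $\det M=1$, it is bounded near $0$ and tends to $I$ at $\infty$. By Liouville's theorem, $M'=M$.
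\end{proof}

\begin{remark}
The normalization in \cite{KS} is written as $M=I+O(1/k)$, and any solution with that normalization is ours by uniqueness. The proof gives this rate whenever each $Q_y(\cdot,t)$ has bounded variation, since then $\kappa=O(1/k)$. By \eqref{deriv}, this is the case in Problem I for $u_0\in H^{3,2}$.
\end{remark}

In \cite{KS}, the first row of $M(0)$ is denoted by $(\hat\alpha,\hat\beta)$, and the off-diagonal coefficient of $ik$ in $M(0)^{-1}M(k)$ by $\hat f_2$. So \eqref{recover} says that
\[
\hat\alpha^2-\hat\beta^2=\cos Q,\qquad 2\hat\alpha\hat\beta=\sin Q,\qquad \hat f_2=-U,
\]
where $\hat f_2$ is extended by continuity to the one excluded value of $t$. Lemma \ref{hodo} now gives the parametric representation of \cite{KS}:
\begin{equation}\label{param}
u=-\hat f_2,\qquad q=\frac1{\hat\alpha^2-\hat\beta^2},\qquad w=2\hat\alpha\hat\beta\,q,\qquad
x=\int_{\eta(t)}^y(\hat\alpha^2-\hat\beta^2)\,dz ,
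\end{equation}
with $\eta'=\frac12u^2q$ along $y=\eta(t)$ and $\eta(0)=0$. We can therefore state the results in their original form.

\begin{corollary}
\begin{enumerate}[\upshape(a)]
\item In each problem, a solution with values in $\tilde W^{1,2}$ is unique and is given by \eqref{param}. The RH problem depends only on $u_0$ in Problem I, and only on $u_0,v_0,v_1$ in Problem II.
\item Let $u_0\in H^{3,2}(0,\infty)$. The RH problem is uniquely solvable for all $y,t\ge0$. If $\hat\alpha^2-\hat\beta^2\ge c>0$ for $y\ge0$, $0\le t<T$, then \eqref{param} is the unique solution of Problem I on $[0,T)$ with values in $\tilde H^{2,2}$, and it is classical.
\item Let $u_0\in H^{3,2}(-\infty,0)$ and $v_0,v_1\in H^2(0,T)$ be compatible and satisfy \eqref{ae}. The RH problem is uniquely solvable on $G_-$. If $\hat\alpha^2-\hat\beta^2\ge c>0$ there for $t<T$, then \eqref{param} is the unique solution of Problem II on $[0,T)$, and it takes values in $\tilde W^{1,2}$.
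\end{enumerate}
\end{corollary}

\begin{proof}
Combine Proposition \ref{RH} with Propositions \ref{UI} and \ref{UII} for (a), with Proposition \ref{EI} for (b), and with Propositions \ref{EII} and \ref{decay} for (c). In (b) and (c), apply the existence results on $[0,T']$ for each $T'<T$.
\end{proof}

Parts (a) and (b) are \cite[Propositions 3.3, 4.2 and 8.1]{KS}. Part (c) is \cite[Proposition 9.1]{KS} with two corrections, both of which are needed. Without \eqref{ae}, the derivative $u_{xx}$ is not integrable, by Proposition \ref{decay}. The space $\tilde H^{2,2}$ cannot be retained, because the data of Example \ref{ex} satisfy all the hypotheses.

\end{document}
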